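\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\grten}{\mathbin{\widehat{\otimes}}}
\newcommand{\hor}{\mathfrak{hor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dur}{\DJ ur\dj evi\'c}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Quantum Weil Homomorphism]{A SHORT CONSTRUCTION OF THE WEIL
HOMOMORPHISM FOR QUANTUM PRINCIPAL BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of \Dur{} that invariant polynomials in
the curvature of a regular connection on a quantum principal bundle define
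cohomology classes of the base, independent of the connection. No covariant
derivative, horizontal projection or decomposition of the algebra of forms is
used. The assumption that regular connections are multiplicative is removed.
Concise proofs of the existence of connections and of the vertical-horizontal
decomposition are also included.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{D2} \Dur{} developed a theory of connections on principal bundles
whose base, total space and structure group are all quantum objects (see
\cite{DLW} for a recent account of the framework). The theory culminates in a
quantum Weil homomorphism, announced in \cite{D0} and constructed in Section~5
of \cite{D2}. Invariant tensors evaluated on the curvature of a regular
connection are closed forms on the base, and their cohomology classes do not
depend on the connection. This is proved there under the hypothesis that
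regular connections are multiplicative. Here we give a shorter proof, which
does not need that hypothesis.

We know of two earlier proofs. The original one constructs a covariant
derivative on horizontal forms. Separate Hopf algebra computations show that
this operator preserves horizontality, that it obeys the Leibniz rule, and that
a correction term $q_\omega$ vanishes. The Bianchi identity is then obtained up
to a cubic term, and multiplicativity is invoked to remove this term.

The second proof, in Subsection~3.2 of \cite{D3}, is the closest to ours. It
works modulo a two-sided ideal generated by certain brackets with the
connection $\omega$, and it \emph{assumes} that this ideal contains no non-zero
horizontal form. The assumption is stated there to hold for regular
multiplicative connections. It does so because the horizontal projection is
then an algebra homomorphism, a fact which \cite{D2} derives from a
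decomposition of the whole algebra of forms. The idea of discarding an error
term because it is both horizontal and ``vertical'' thus appears in \cite{D3},
and it goes back to the classical theory \cite{KN}.

The new point is that no ideal is needed. All error terms lie in the span of
the products $\varphi\,\omega(\vartheta)$, with $\varphi$ horizontal and a
\emph{single} factor $\omega$. One application of the group action shows that
this space contains no non-zero horizontal form. Regularity makes it stable
under multiplication by horizontal forms. To keep the error terms inside this
small space we write the curvature as $dA+A^2$ in a convolution algebra, as is
done for gauge fields in \cite{BM}. The cubic terms then cancel by
associativity. The segment of connections and the transgression form are the
classical ones, also used in \cite{D2,D3}.

Sections~2 and~3 fix the notation for the structure group and the bundle.
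Section~4 contains the two lemmas on which the proof rests, and Section~5
deduces the theorem. Section~6 is not needed for this. It discusses
multiplicativity and reproves the three other theorems of \cite{D2}, which
concern the existence of connections, the decomposition of forms and the
horizontal projection. No result of \cite{D2} is assumed anywhere.

\section{Preliminary Material}

We recall standard facts on the structure group, from \cite{W1,W2} and
Appendix~B of \cite{D1}. Let $G$ be a compact matrix quantum group, and let
$\cA$ be its Hopf *-algebra, with coproduct $\phi(a)=a^{(1)}\otimes a^{(2)}$,
counit $\epsilon$ and antipode $\kappa$. Representations of $G$ are right
$\cA$-comodules, and they are completely reducible. In graded-differential
*-algebras, $d$ commutes with $*$ and
$(wu)^*=(-1)^{\partial w\partial u}u^*w^*$, where $\partial$ is the degree.

Let $\Gamma$ be a bicovariant first-order *-calculus over $G$, and let
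$\Gamma^\wedge$ be its universal differential envelope, with degree projections
$p_k$. The coproduct extends to a coassociative homomorphism
$\widehat\phi\colon\Gamma^\wedge\to\Gamma^\wedge\grten\Gamma^\wedge$ of
graded-differential *-algebras. Multiplication identifies $\Gamma^\wedge$ with
$\cA\otimes\Gamma^\wedge_{\inv}$, where $\Gamma^\wedge_{\inv}$ is the algebra
of left-invariant forms. Let
$\Pi_k\colon\Gamma^\wedge\to\Gamma^{\wedge k}_{\inv}$ be $p_k$ followed by
$a\vartheta\mapsto\epsilon(a)\vartheta$.

The map $\pi(a)=\kappa(a^{(1)})da^{(2)}$ sends $\cA$ onto $\Gamma_{\inv}$. Its
kernel is $\mathbb C1\oplus\cR$, where $\cR\subseteq\ker\epsilon$ is a right
ideal. With $\varpi$ denoting the adjoint action, which is hermitian, we have
\begin{gather}
da=a^{(1)}\pi(a^{(2)}),\qquad d\pi(a)=-\pi(a^{(1)})\pi(a^{(2)}),\label{MC}\\
\varpi\pi(a)=\pi(a^{(2)})\otimes\kappa(a^{(1)})a^{(3)}.\label{ad}
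\end{gather}
The algebra $\Gamma^\wedge_{\inv}$ is the quotient of the tensor algebra
$\Gamma^\otimes_{\inv}$ by the ideal generated by the space
$\{\pi(c^{(1)})\otimes\pi(c^{(2)}):c\in\cR\}$. The action $\varpi$ extends
multiplicatively to both algebras. The formula
$\vartheta\circ a=\kappa(a^{(1)})\vartheta a^{(2)}$ defines a grade-preserving
right $\cA$-module structure on $\Gamma^\wedge_{\inv}$, and
$(\vartheta\eta)\circ a=(\vartheta\circ a^{(1)})(\eta\circ a^{(2)})$.

The curvature depends on an \emph{embedded differential}, which we now fix.
This is an equivariant linear map
$\delta\colon\Gamma_{\inv}\to\Gamma_{\inv}^{\otimes2}$ such that, if
$\delta(\vartheta)=\sum_j\vartheta_j\otimes\eta_j$, then
\begin{equation}\label{delta}
d\vartheta=\sum_j\vartheta_j\eta_j,\qquad
\delta(\vartheta^*)=-\sum_j\eta_j^*\otimes\vartheta_j^*.
\end{equation}
For every $\vartheta\in\Gamma_{\inv}$ there is $a\in\cA$ with
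\begin{equation}\label{lift}
\pi(a)=\vartheta,\qquad\delta(\vartheta)=-\pi(a^{(1)})\otimes\pi(a^{(2)}).
\end{equation}
Indeed, let $\pi(b)=\vartheta$. By \eqref{MC} the tensor
$\delta(\vartheta)+\pi(b^{(1)})\otimes\pi(b^{(2)})$ vanishes in
$\Gamma^{\wedge2}_{\inv}$. Hence it equals $\pi(c^{(1)})\otimes\pi(c^{(2)})$
for some $c\in\cR$, and we take $a=b-c$.

\section{Bundles $\&$ Their Differential Calculus}

The definitions in this section and the next are those of \cite{D2}.

\begin{defn}
A \emph{quantum principal $G$-bundle} $P$ is given by a unital *-algebra $\cB$
and a coaction $F\colon\cB\to\cB\otimes\cA$ which is a unital *-homomorphism,
such that the elements $qF(b)$, with $q,b\in\cB$, span $\cB\otimes\cA$. The
invariant subalgebra represents the base $M$. A \emph{calculus} on $P$ is a
graded-differential *-algebra $\Omega(P)$, generated as a differential algebra
by $\Omega^0(P)=\cB$, such that $F$ extends to a homomorphism of
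graded-differential algebras
\[
\widehat F\colon\Omega(P)\to\Omega(P)\grten\Gamma^\wedge.
\]
\end{defn}

We fix $P$ and $\Omega(P)$. The map $\widehat F$ is hermitian and satisfies
\begin{equation}\label{coas}
(\widehat F\otimes\id)\widehat F=(\id\otimes\widehat\phi)\widehat F,
\end{equation}
because both properties hold on the generating algebra $\cB$. The
*-homomorphism $F^\wedge=(\id\otimes p_0)\widehat F$ is an action of $G$ on
$\Omega(P)$ commuting with $d$. We write $F^\wedge(w)=w^{(0)}\otimes w^{(1)}$.

\emph{Horizontal forms} and \emph{forms on the base} make up the graded
*-subalgebras
\[
\hor(P)=\widehat F^{-1}\bigl(\Omega(P)\otimes\cA\bigr),\qquad
\Omega(M)=\{w:\widehat F(w)=w\otimes1\}\subseteq\hor(P).
\]
By \eqref{coas}, $F^\wedge$ maps $\hor(P)$ into $\hor(P)\otimes\cA$. The
algebra $\Omega(M)$ is $d$-invariant, and its cohomology *-algebra is denoted
by $H(M)$. Finally, we put
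\[
\rho_k=(\id\otimes\Pi_k)\widehat F\colon
\Omega(P)\to\Omega(P)\otimes\Gamma^{\wedge k}_{\inv}.
\]

\section{Connections and Curvature}

A linear map $f\colon\Gamma_{\inv}\to\Omega(P)$ is \emph{hermitian} if
$f(\vartheta^*)=f(\vartheta)^*$. It is \emph{tensorial} if it is equivariant
and has horizontal values, that is, if $\widehat Ff=(f\otimes\id)\varpi$.

\begin{defn}
A \emph{connection} is a hermitian linear map
$\omega\colon\Gamma_{\inv}\to\Omega^1(P)$ with
\begin{equation}\label{con}
\widehat F\omega(\vartheta)=(\omega\otimes\id)\varpi(\vartheta)
+1\otimes\vartheta.
\end{equation}
It is \emph{regular} if, for all $\vartheta\in\Gamma_{\inv}$ and homogeneous
$\varphi\in\hor(P)$,
\begin{equation}\label{reg}
\omega(\vartheta)\varphi=(-1)^{\partial\varphi}\varphi^{(0)}
\omega(\vartheta\circ\varphi^{(1)}).
\end{equation}
Its \emph{curvature} is $R_\omega=d\omega-\langle\omega,\omega\rangle$, where
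$\langle f,g\rangle(\vartheta)=\sum_jf(\vartheta_j)g(\eta_j)$ in the notation
of \eqref{delta}.
\end{defn}

(In \cite{D2} condition \eqref{con} is the second of two equivalent
definitions; the equivalence is checked in Subsection~6.2.) Connections are
equivariant, and the difference of two connections is tensorial. Real affine
combinations of regular connections are regular connections.

For a connection $\omega$ let
\[
V_\omega=\operatorname{span}\{\varphi\,\omega(\vartheta):
\varphi\in\hor(P),\ \vartheta\in\Gamma_{\inv}\}.
\]

\begin{lem}\label{lem:V}
We have $V_\omega\cap\hor(P)=\{0\}$. If $\omega$ is regular then $V_\omega$ is
a bimodule over $\hor(P)$.
\end{lem}

\begin{proof}
Let $w=\sum_i\varphi_i\omega(\vartheta_i)$ with $\varphi_i$ horizontal. By
\eqref{con}, the component of $\widehat F(w)$ in $\Omega(P)\otimes\Gamma$ is
$\sum_iF^\wedge(\varphi_i)(1\otimes\vartheta_i)$. Hence
$\rho_1(w)=\sum_i\varphi_i\otimes\vartheta_i$. If $w$ is horizontal then this
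tensor is zero, and so $w=0$. The space $V_\omega$ is a left module by
definition, and a right module by \eqref{reg}.
\end{proof}

\begin{lem}\label{lem:R}
The curvature $R_\omega$ is hermitian and tensorial. If $\omega$ is regular
then $dR_\omega$ takes values in $V_\omega$.
\end{lem}

\begin{proof}
The map $R_\omega$ is hermitian by \eqref{delta}. It is equivariant because
$\omega$, $d$, $\delta$ and the product are.

Linear maps from $\cA$ to a graded-differential algebra can be differentiated
pointwise and multiplied by convolution, $(fg)(a)=f(a^{(1)})g(a^{(2)})$. This
product is associative and obeys the graded Leibniz rule. Put
\[
A=\omega\pi,\qquad K=dA+A^2.
\]
By \eqref{lift}, every value of $R_\omega$ is a value of $K$. It therefore
suffices to prove the remaining assertions for $K$.

Identify $\Omega(P)$ with $\Omega(P)\otimes1\subseteq\Omega(P)\grten
\Gamma^\wedge$. The map $g(a)=1\otimes a$ has the convolution inverse
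$g\kappa$. By \eqref{ad}, condition \eqref{con} says that $A'=\widehat FA$ is a
gauge transform of $A$:
\[
A'=g^{-1}Ag+g^{-1}dg,\qquad\text{that is,}\qquad dg=gA'-Ag.
\]
Differentiating the last equation and substituting it back, we get
\[
0=(dg)A'+g\,dA'-(dA)g+A\,dg=g(dA'+A'^2)-Kg.
\]
Thus $\widehat FK=g^{-1}Kg$. The right-hand side has values in
$\Omega(P)\otimes\cA$, so $K$ has horizontal values. Finally,
\[
dK=(dA)A-A\,dA=KA-AK.
\]
If $\omega$ is regular, both terms on the right have values in $V_\omega$ by
Lemma~\ref{lem:V}.
\end{proof}

\section{Characteristic Classes}

Let $\cI^k\subseteq\Gamma_{\inv}^{\otimes k}$ be the space of
$\varpi$-invariant tensors, and let $\cI=\bigoplus_{k\geq0}\cI^k$. For linear
maps $f_1,\dots,f_k\colon\Gamma_{\inv}\to\Omega(P)$ define a linear map on
$\Gamma_{\inv}^{\otimes k}$ by
\[
\{f_1,\dots,f_k\}(\vartheta_1\otimes\dots\otimes\vartheta_k)
=f_1(\vartheta_1)\cdots f_k(\vartheta_k).
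\]
The maps $\{R_\omega,\dots,R_\omega\}$ together form the unital homomorphism
$R_\omega^\otimes\colon\Gamma^\otimes_{\inv}\to\Omega(P)$ extending the
curvature. We shall use two observations.
\begin{itemize}
\item[(a)] If all $f_i$ are tensorial and $\vartheta\in\cI^k$, then
$\{f_1,\dots,f_k\}(\vartheta)\in\Omega(M)$, because $\widehat F$ is
multiplicative.
\item[(b)] If $\omega$ is regular, one $f_i$ has values in $V_\omega$ and the
others have horizontal values, then $\{f_1,\dots,f_k\}$ has values in
$V_\omega$, by Lemma~\ref{lem:V}.
\end{itemize}

\begin{pro}\label{pro:closed}
If $\vartheta\in\cI^k$ then $R_\omega^\otimes(\vartheta)\in\Omega^{2k}(M)$.
This form is closed if $\omega$ is regular.
\end{pro}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:R} and (a). In particular
$dR_\omega^\otimes(\vartheta)$ is horizontal. If $\omega$ is regular, it also
lies in $V_\omega$, by the Leibniz rule, Lemma~\ref{lem:R} and (b). So it
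vanishes by Lemma~\ref{lem:V}.
\end{proof}

Now let $\omega$ and $\tau$ be regular connections, and let $\zeta=\tau-\omega$.
For real $t$ let $R_t$ be the curvature of the regular connection
$\omega_t=\omega+t\zeta$. Fix $\vartheta\in\cI^k$ and put
\[
\psi_t=\sum_{j=1}^k\{R_t,\dots,\zeta,\dots,R_t\}(\vartheta),
\]
with $\zeta$ in the $j$-th place. By (a), both $\psi_t$ and
$R_t^\otimes(\vartheta)$ are polynomials in $t$ with coefficients in
$\Omega(M)$. They are differentiated and integrated in $t$ term by term.

\begin{pro}\label{pro:trans}
We have $(d/dt)R_t^\otimes(\vartheta)=d\psi_t$.
\end{pro}

\begin{proof}
Fix $t$, and write $\equiv$ for congruence of values modulo $V_{\omega_t}$.
Since $\zeta$ has horizontal values, Lemmas~\ref{lem:V} and~\ref{lem:R} give
\[
\dot R_t=d\zeta-\langle\zeta,\omega_t\rangle-\langle\omega_t,\zeta\rangle
\equiv d\zeta,\qquad dR_t\equiv0.
\]
Hence, by (b) and the Leibniz rule,
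\[
\frac{d}{dt}R_t^\otimes(\vartheta)\equiv
\sum_{j=1}^k\{R_t,\dots,d\zeta,\dots,R_t\}(\vartheta)\equiv d\psi_t.
\]
The two outer expressions are horizontal, so they are equal by
Lemma~\ref{lem:V}.
\end{proof}

Integrating from $0$ to $1$ we obtain
\[
R_\tau^\otimes(\vartheta)-R_\omega^\otimes(\vartheta)
=d\int_0^1\psi_t\,dt\in d\,\Omega(M).
\]

It remains to consider the involution. The generators of
$\Gamma^\otimes_{\inv}$ stand here for $2$-forms, so the involution on this
algebra is
$(\vartheta_1\otimes\dots\otimes\vartheta_k)^*
=\vartheta_k^*\otimes\dots\otimes\vartheta_1^*$.
(The *-statement of \cite{D2} has to be read in this way. Treating the
generators as odd would insert the sign $(-1)^{k(k-1)/2}$.) Since $\varpi$ is
hermitian, $\cI$ is a unital *-subalgebra. Since $R_\omega$ is hermitian and of
even degree, $R_\omega^\otimes$ is a *-homomorphism. This completes the proof
of the main theorem.

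\begin{thm}\label{thm:weil}
Let $P$ be a quantum principal $G$-bundle with a calculus admitting regular
connections, multiplicative or not, and let $\delta$ be any embedded
differential.

\smallskip
\textup{(i)} For $\vartheta\in\cI$ and a regular connection $\omega$, the form
$R_\omega^\otimes(\vartheta)$ is a closed element of $\Omega(M)$, and its class
in $H(M)$ does not depend on $\omega$.

\smallskip
\textup{(ii)} The resulting map $W\colon\cI\to H(M)$,
$W(\vartheta)=[R_\omega^\otimes(\vartheta)]$, is a unital *-homomorphism.\qed
\end{thm}

\section{Remarks $\&$ Further Results}

The theorems of Subsections~6.2 and~6.3 are due to \Dur, and so are the two
ideas behind them: splitting by complete reducibility, and filtering by
vertical degree. We shorten the arguments by working directly with the maps
$\rho_k$. The differential *-algebra of verticalized forms and the
verticalization homomorphism then never have to be constructed.

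\subsection{Multiplicativity}
A connection is \emph{multiplicative} if
$r_\omega(a)=\omega\pi(a^{(1)})\,\omega\pi(a^{(2)})$ vanishes for all
$a\in\cR$. For such $a$ we have $r_\omega(a)=K(a)$, so $r_\omega(a)$ is always
horizontal. Thus, when $\omega$ is not multiplicative, the ideal generated by
$\omega(\Gamma_{\inv})$ contains non-zero horizontal forms. It could not
replace $V_\omega$ in Section~5.

Along a segment $\omega_t=\omega+t\zeta$ of regular connections, the form
\[
(d/dt)\,r_{\omega_t}(a)=\zeta\pi(a^{(1)})\,\omega_t\pi(a^{(2)})
+\omega_t\pi(a^{(1)})\,\zeta\pi(a^{(2)})
\]
is horizontal and lies in $V_{\omega_t}$, so it is zero. All regular
connections therefore have the same $r_\omega$. The hypothesis
$\mathfrak T(P)=\{0\}$ of \cite{D2} says that this map vanishes, in other words
that every regular connection is multiplicative. Theorem~\ref{thm:weil} does
without it.

\subsection{Existence of Connections}
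The space $\Omega^1(P)$ is spanned by the forms $q\,db$ with $q,b\in\cB$. By
\eqref{MC},
\begin{equation}\label{one}
\begin{gathered}
\widehat F(q\,db)=F^\wedge(q\,db)+F(qb^{(0)})\bigl(1\otimes\pi(b^{(1)})\bigr),\\
\rho_1(q\,db)=qb^{(0)}\otimes\pi(b^{(1)}).
\end{gathered}
\end{equation}
Hence a linear map $\omega\colon\Gamma_{\inv}\to\Omega^1(P)$ satisfies
\eqref{con} if and only if it is equivariant and
$\rho_1\omega(\vartheta)=1\otimes\vartheta$. This is the first definition of
connections in \cite{D2}, where $\rho_1$ on $1$-forms is denoted by $\pi_v$.

\begin{thm}
The set of connections on $P$ is non-empty.
\end{thm}

\begin{proof}
The map $\rho_1\colon\Omega^1(P)\to\cB\otimes\Gamma_{\inv}$ is surjective, by
\eqref{one} and because the elements $qF(b)$ span $\cB\otimes\cA$. It is also
equivariant, since by \eqref{ad} the product action sends $\rho_1(q\,db)$ to
\[
q^{(0)}b^{(0)}\otimes\pi(b^{(1)})\otimes q^{(1)}b^{(2)}
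=(\rho_1\otimes\id)F^\wedge(q\,db).
\]
By complete reducibility it has an equivariant section $s$. Then
$\omega_0(\vartheta)=s(1\otimes\vartheta)$ satisfies \eqref{con}. So does
$\vartheta\mapsto\omega_0(\vartheta^*)^*$, because $\widehat F$ and $\varpi$
are hermitian. The mean of these two maps is a connection.
\end{proof}

\subsection{Decomposition of Forms}
Fix a grade-preserving equivariant section
$\iota\colon\Gamma^\wedge_{\inv}\to\Gamma^\otimes_{\inv}$ of the quotient map.
For a connection $\omega$ let $\omega^\otimes$ be its unital multiplicative
extension to $\Gamma^\otimes_{\inv}$, and let
$\omega^\wedge=\omega^\otimes\iota$. Define
\[
m_\omega\colon\hor(P)\otimes\Gamma^\wedge_{\inv}\to\Omega(P),\qquad
m_\omega(\varphi\otimes\vartheta)=\varphi\,\omega^\wedge(\vartheta).
\]

\begin{thm}\label{thm:dec}
The map $m_\omega$ is equivariant and bijective. If $\omega$ is regular and
multiplicative, then $m_\omega$ is an isomorphism of *-algebras for the
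operations
\begin{align*}
(\psi\otimes\eta)(\varphi\otimes\vartheta)
&=(-1)^{\partial\varphi\partial\eta}\psi\varphi^{(0)}\otimes
(\eta\circ\varphi^{(1)})\vartheta,\\
(\varphi\otimes\vartheta)^*&=\varphi^{(0)*}\otimes
(\vartheta^*\circ\varphi^{(1)*}).
\end{align*}
\end{thm}

\begin{proof}
Equivariance is clear. Let $\Omega_k$ consist of the forms $w$ with
$(\id\otimes p_l)\widehat F(w)=0$ for all $l>k$. These spaces increase from
$\Omega_0=\hor(P)$ and exhaust $\Omega(P)$.

Let $k\geq1$ and $w\in\Omega_k$. Apply $\id\otimes\id\otimes\Pi_k$ to
\eqref{coas} evaluated at $w$. For $\vartheta\in\Gamma^{\wedge k}_{\inv}$,
left-invariance gives
$(\id\otimes\Pi_k)\widehat\phi(a\vartheta)=a\otimes\vartheta$, while forms of
lower degree contribute nothing. Therefore
\[
(\widehat F\otimes\id)\rho_k(w)=(\id\otimes p_k)\widehat F(w)
\quad\text{in}\quad\Omega(P)\otimes\cA\otimes\Gamma^{\wedge k}_{\inv}.
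\]
So $\rho_k$ maps $\Omega_k$ into $\hor(P)\otimes\Gamma^{\wedge k}_{\inv}$, with
kernel $\Omega_{k-1}$. By \eqref{con}, $m_\omega$ maps
$\hor(P)\otimes\Gamma^{\wedge k}_{\inv}$ into $\Omega_k$, and
$\rho_km_\omega=\id$ there. Hence $m_\omega$ maps this space isomorphically
onto a complement of $\Omega_{k-1}$ in $\Omega_k$. Bijectivity follows by
induction on $k$.

If $\omega$ is regular and multiplicative, then $\omega^\wedge$ is a
*-homomorphism, and iterating \eqref{reg} gives
\[
\omega^\wedge(\eta)\varphi=(-1)^{\partial\varphi\partial\eta}\varphi^{(0)}
\omega^\wedge(\eta\circ\varphi^{(1)}).
\]
This shows that the two operations in the statement are the product and the
involution of $\Omega(P)$, transported by $m_\omega^{-1}$.
\end{proof}

The horizontal projection and the covariant derivative are defined by
$h_\omega=(\id\otimes p_0)m_\omega^{-1}$ and $D_\omega=h_\omega d$.

\begin{thm}
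The maps $h_\omega$ and $D_\omega$ are equivariant, and for $\varphi\in\hor(P)$
\[
D_\omega\varphi=d\varphi-(-1)^{\partial\varphi}\varphi^{(0)}
\omega\pi(\varphi^{(1)}).
\]
If $\omega$ is regular and multiplicative, then $h_\omega$ is a *-homomorphism,
$D_\omega$ is hermitian, and
\[
D_\omega(wu)=D_\omega(w)h_\omega(u)+(-1)^{\partial w}h_\omega(w)D_\omega(u).
\]
\end{thm}

\begin{proof}
Equivariance is inherited from $m_\omega$ and $d$. For horizontal $\varphi$,
\[
\widehat F(d\varphi)=d\varphi^{(0)}\otimes\varphi^{(1)}
+(-1)^{\partial\varphi}\varphi^{(0)}\otimes d\varphi^{(1)}.
\]
So $d\varphi\in\Omega_1$ and
$\rho_1(d\varphi)=(-1)^{\partial\varphi}\varphi^{(0)}\otimes
\pi(\varphi^{(1)})$. By the previous proof $h_\omega=\id-m_\omega\rho_1$ on
$\Omega_1$, which gives the formula for $D_\omega\varphi$. Finally,
$\id\otimes p_0$ respects both operations in Theorem~\ref{thm:dec}. Hence
$h_\omega$ is a *-homomorphism in the regular multiplicative case, and the
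properties of $D_\omega$ follow from those of $d$.
\end{proof}

\end{document}
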